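# Spin separation of trapped one-dimensional fermions at any particle number and any repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** How repulsion redistributes the spin components of a confined Fermi gas is a basic question of quantum magnetism, and cold-atom experiments can study it one atom at a time. In a one-dimensional harmonic trap, calculations for up to ten atoms have shown that a spin-down impurity stays at the centre while the spin-up atoms spread out. For larger systems this picture has rested on approximations or on numerical work. Here we prove it for the full continuum Hamiltonian. For every number $N$ of majority atoms and every repulsive coupling $g$, the root-mean-square width of the impurity is at most seven oscillator lengths, while the majority width grows as $\sqrt N$. The proof uses two exact identities that hold in the trap at finite coupling. One of them also expresses the impurity polarizability through the ground state alone. This polarizability exceeds the free value by an amount of order $g/\sqrt N$, uniformly in $N$ and $g$. At infinite repulsion we obtain a smaller constant and extend the separation to any number of minority atoms.

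## 1. Introduction

Small Fermi systems show how magnetic order develops as particles are added. Microtrap experiments prepare a chosen number of atoms in two hyperfine states and tune their contact interaction up to the fermionization limit [1]. They have followed an impurity as a Fermi sea is built around it [2], and have realized short antiferromagnetic chains [3]. The impurity problem is exactly solvable without a trap [4], and for two atoms in a harmonic trap [5]. No general solution is known for more trapped atoms at finite coupling.

Lindgren, Rotureau, Forssén, Volosniev and Zinner [6] studied one spin-down atom among $N\le 9$ spin-up atoms numerically, and solved $N=2$ at infinite repulsion. They found that the components separate, with the impurity in the middle, and suggested that this is a general property. Related few-body results appear in [7].

Later work reduced the limit $g\to\infty$ at fixed $N$ to a Heisenberg chain [8, 9], whose couplings can be computed numerically [10]. Levinsen, Massignan, Bruun and Parish [11] proposed an accurate ansatz for this chain. It predicts a Gaussian impurity density of variance $\pi^2/16$ in oscillator units at large $N$, but it is not exact for $N\ge3$. At finite coupling, larger systems have been treated by the local density approximation and by Monte Carlo methods [12, 13]. To our knowledge, no $N$-independent bound on the impurity width has been established in the literature, even at infinite repulsion.

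In this article we prove such a bound, with one constant for all $N$ and all $g>0$. We also derive an exact formula for the response of the impurity to a force, and treat arbitrary populations at fermionization. The results are stated in section 2 and proved in the appendices.

## 2. Results

Let $z$ be the impurity coordinate and $y_1,\dots,y_N$ the majority coordinates, and put $n=N+1$. In oscillator units,

$$H=H_\uparrow+h(z)+g\sum_{i=1}^N\delta(y_i-z),\qquad H_\uparrow=\sum_{i=1}^N h(y_i),\qquad h(y)=\tfrac12(-\partial_y^2+y^2).\tag{1}$$

Wave functions are antisymmetric in the $y_i$, and $g>0$. We write $\psi$ for the ground state, $E$ for its energy and $\sigma^2=\langle z^2\rangle$.

**Result 1 (spin separation).** *For every $N\ge1$ and every $g>0$,*

$$\sigma\le 7,\qquad \frac1N\sum_i\langle y_i^2\rangle\ge\frac{N^2+1-2\sigma^2}{2N}.\tag{2}$$

The ratio of the two widths is thus $O(N^{-1/2})$, however $g$ varies with $N$. This order is optimal, since $\sigma^2\to1/2$ as $g\to0$.

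To state the next result, order all atoms as $x_1<\dots<x_n$. Call this region $W$, and let $s_k=x_{k+1}-x_k$. Let $\alpha_k(x)>0$ be the amplitude for the impurity to be the $k$th atom, with $\sum_k\int_W\alpha_k^2=1$. Appendix A shows that

$$\alpha_k=\beta_k+\beta_{k-1},\qquad \beta_k\ge0,\qquad\beta_0=\beta_n=0.\tag{3}$$

Here $\beta_k$ is the amplitude for a spin singlet on atoms $k$ and $k+1$. The size of this singlet is measured by

$$S=\sum_{k=1}^N\int_W s_k\,\beta_k^2 .\tag{4}$$

A weak force $F$ acting on the impurity alone displaces it by $\chi F$, where $\chi=2\langle z\psi,(H-E)^{-1}z\psi\rangle$ is the polarizability.

**Result 2 (polarizability).** *For every $N\ge1$ and every $g>0$,*

$$\chi=1+gS,\qquad \sigma^2\le\tfrac12\sqrt{1+gS}.\tag{5}$$

*With $K=(n^2/4N)^{1/3}$,*

$$\frac1{64\sqrt N}\le S\le\frac{3}{2\sqrt n}\min\{K,3\}.\tag{6}$$

These bounds are useful for few atoms. For the 9+1 system of [6] at $g=10$ they give $\sigma^2<1.4$, while the mean square position of a majority atom exceeds $4.4$.

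The bound in (5) diverges at strong coupling, so Result 1 needs a second identity. Let $r=\frac12\sum_i\operatorname{sgn}(z-y_i)$ be the place of the impurity in the row of atoms, counted from the middle. Changing $r$ requires an exchange of two atoms, which is slow at large $g$. Appendix B constructs a state $\varphi$, close to $r\psi$, that satisfies

$$\langle\varphi,(H-E)\varphi\rangle\le\frac{\langle U\rangle}{g},\qquad U=\frac12\sum_i|y_i-z|\tag{7}$$

at every coupling. This factor $1/g$ cancels the factor $g$ in $\chi$. The Pauli principle then converts control of $r$ into control of $z$ (Appendices C and D).

More can be said at fermionization (Appendix E).

**Result 3 (infinite repulsion).** *Take $g\to\infty$ at fixed particle numbers.*

*(a) For one impurity and every $N$, $\sigma^2<5/3$. The probability that the impurity is the $k$th atom increases strictly from either end of the row to the middle.*

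*(b) There is an absolute constant $C$ such that, for all $N_\uparrow\ge N_\downarrow\ge1$, the mean square position of a minority atom is at most $CN_\downarrow$.*

A free cloud of $N_\downarrow$ fermions has mean square position $N_\downarrow/2$. An impenetrable majority of any size therefore enlarges the minority cloud by at most a fixed factor.

## 3. Discussion

Result 1 shows that the separation found in [6] persists at all particle numbers and throughout the crossover from weak to infinite repulsion. Result 3(a) confirms the $N$-independent scale predicted by the ansatz of [11], now for the exact exchange couplings. The ground state is a superposition of nearest-neighbour singlets and has the lowest allowed total spin, as the Lieb–Mattis theorem requires [14]. At strong coupling the impurity sits at the centre because a singlet gains most energy there.

The quantities involved can be measured. Tunnelling experiments probe the order of the spins [3], and a spin-selective force gives $\chi$. By (5), the displacement of the impurity determines the singlet size $S$ without any approximation.

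The constant 7 is not optimized, and by itself it distinguishes the two clouds only for $N\gtrsim100$. For fewer atoms the useful statements are (5), (6) and Result 3(a). We have not determined the best constant or the shape of the impurity density. Extending Result 3(b) to finite coupling remains open.

## Appendix A. Singlet amplitudes and polarizability

**Setting.** We normalize $\psi$ on the connected region $y_1<\dots<y_N$, $z\in\mathbb R$. There the ground state is unique and positive, and $\langle z\rangle=0$ by parity. Put $V=|x|^2/2$ and $H_0=-\frac12\Delta+V$ on $W$.

*Wall $k$* is the face $s_k=0$ of $W$, and *edges* are intersections of walls. We write $\int_k$ for integration over wall $k$ with the coordinate $x_{k+1}$ omitted. At wall $k$ we use

$$\partial_\perp=\tfrac12(\partial_{k+1}-\partial_k),\qquad\partial_\parallel=\tfrac12(\partial_{k+1}+\partial_k).$$

A state of finite energy is a tuple $\phi=(\phi_1,\dots,\phi_n)$ with $\phi_j\in H^1(W)$ and $|x|\phi_j\in L^2(W)$. On wall $k$ it satisfies $\phi_k=\phi_{k+1}$, and its other components vanish. We call such tuples *admissible*. The quadratic form of $H-E$ is

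$$Q(\phi,\phi')=\sum_k q(\phi_k,\phi_k')+g\sum_k\int_k\phi_k\phi_k',\qquad q(u,v)=\int_W\left[\tfrac12\nabla u\cdot\nabla v+(V-E)uv\right].$$

It is nonnegative, and $Q(f\psi,f\psi)=\frac12\langle|\nabla f|^2\rangle$ for Lipschitz multipliers $f$. Green's formula reads

$$q(u,v)=\int_Wu\,(H_0-E)v-\sum_k\int_ku\,\partial_\perp v .\tag{A1}$$

The ground state $\psi=(\alpha_1,\dots,\alpha_n)$ therefore obeys

$$(H_0-E)\alpha_k=0\ \text{ in }W,\qquad\partial_\perp(\alpha_k+\alpha_{k+1})=g\alpha_k\ \text{ on wall }k.\tag{A2}$$

Let $\Phi\propto e^{-V}\prod_{i<j}(x_j-x_i)$ be the normalized Dirichlet ground state of $H_0$ on $W$. Its energy is $n^2/2$, and the next level is one unit higher. The tuple $(\Phi,0,\dots,0)$ is admissible but not strictly positive, so $E<n^2/2$.

**Regularity.** Agmon's estimate [15] gives $e^{c|x|}\psi\in L^2$ for every $c$. The function $\psi\exp(-\frac g2\sum_i|y_i-z|)$ solves an elliptic equation on $\mathbb R^n$ with bounded drift and no delta functions. Local elliptic estimates then give $\alpha_k\in H^2(W)$, with the same rapid decay. At wall $k$, the sum $\alpha_k+\alpha_{k+1}$ obeys a Robin condition. The difference and the other components obey Dirichlet conditions. All components are therefore smooth up to the walls, away from the edges.

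**Proof of (3).** Define $\beta_k=\sum_{j\le k}(-1)^{k-j}\alpha_j$. It solves $(H_0-E)\beta_k=0$. By admissibility it equals $\alpha_k$ on wall $k$ and vanishes on every other wall. In particular $\beta_n$ vanishes on all walls, so $\beta_n=0$ because $E<n^2/2$.

The negative part $u$ of $\beta_k$ also vanishes on all walls, and $q(u,u)=-q(u,\beta_k)=0$. Since $q(u,u)\ge(n^2/2-E)\|u\|^2$, we get $u=0$.

The variable $r$ equals $r_k=k-(n+1)/2$ in component $k$. Put $\kappa_k=k-n/2=r_k+\frac12$. From $\beta_k^2+\beta_{k-1}^2\le\alpha_k^2\le2(\beta_k^2+\beta_{k-1}^2)$ we obtain

$$\tfrac14\le\sum_k\|\beta_k\|^2\le\tfrac12,\qquad\sum_k\kappa_k^2\|\beta_k\|^2\le\tfrac12\langle r^2\rangle .\tag{A3}$$

**Proof of (5).** Following Dalgarno and Lewis [16], we solve the first-order perturbation equation directly. Set

$$\eta_k=\partial_k\alpha_k+\tfrac g2(\beta_k-\beta_{k-1}).$$

This choice comes from the exchange operator of Polychronakos [17], which underlies the Yangian symmetry of the untrapped gas [18]. The trap breaks that symmetry only through its force on the impurity. Indeed, differentiating (A2) gives $(H_0-E)\eta_k=-x_k\alpha_k$ in $W$.

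We check the conditions on wall $k$. For $j\ne k,k+1$ the derivative $\partial_j$ is tangential, so $\eta_j=0$. With $\alpha_\pm=\alpha_{k+1}\pm\alpha_k$,

$$\eta_{k+1}-\eta_k=\partial_\parallel\alpha_-+\partial_\perp\alpha_++\tfrac g2(\beta_{k+1}-2\beta_k+\beta_{k-1}),$$

which vanishes on the wall by (A2). Also $\eta_{k+1}+\eta_k=\partial_\parallel\alpha_++(\partial_\perp+\frac g2)\alpha_-$, so

$$(\partial_\perp-\tfrac g2)(\eta_{k+1}+\eta_k)=\partial_\parallel(\partial_\perp-\tfrac g2)\alpha_++(\partial_\perp^2-\tfrac{g^2}4)\alpha_- .$$

On the wall, the first term vanishes by (A2). The second vanishes because $\alpha_-=0$ there, and the Schrödinger equation then forces $\partial_\perp^2\alpha_-=0$.

Thus $\eta$ is admissible and obeys the contact condition. By (A1),

$$Q(\eta,\phi)=-\langle z\psi,\phi\rangle\tag{A4}$$

for admissible $\phi$ with compact support away from the edges. Such $\phi$ are dense because the edges have codimension two, so (A4) holds for all admissible $\phi$. It follows that

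$$\chi=2Q(\eta,\eta)=-2\langle z\psi,\partial_z\psi\rangle-g\sum_k\int_Wx_k(\beta_k^2-\beta_{k-1}^2)=1+gS .$$

The Cauchy–Schwarz inequality for $Q$ now gives

$$\langle z\psi,\phi\rangle^2\le\tfrac12\chi\,Q(\phi,\phi).\tag{A5}$$

Taking $\phi=z\psi$, for which $Q(\phi,\phi)=1/2$, completes the proof of (5).

## Appendix B. The exchange identity

Define the admissible state

$$\varphi_k=\kappa_k\beta_k+\kappa_{k-1}\beta_{k-1}=r_k\alpha_k+\tfrac12(\beta_k-\beta_{k-1}).$$

Its overlap with $z\psi$ is

$$\langle z\psi,\varphi\rangle=\langle zr\rangle-S/2.\tag{B1}$$

On wall $k$ write $b=\beta_k$, $t_\pm=\partial_\perp\beta_{k\pm1}$ and $t=t_+-t_-$. The contact condition gives

$$2\partial_\perp\beta_k=gb-t_+-t_-,\qquad2\partial_\perp\alpha_k=gb-t,\qquad2\partial_\perp\alpha_{k+1}=gb+t.\tag{B2}$$

Let $c_k=-q(\beta_k,\beta_{k-1})$, so that $c_1=c_n=0$, and let $\Gamma=\sum_kc_k$. By (A1), $\int_kbt_-=c_k$ and $\int_kbt_+=c_{k+1}$. Hence

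$$\sum_k\int_kb(t_++t_-)=2\Gamma,\qquad\sum_k\kappa_k\int_kbt=-\Gamma.\tag{B3}$$

On wall $k$ we have $\varphi_k=\kappa_kb$ and $\partial_\perp(\varphi_k+\varphi_{k+1})=g\kappa_kb+t$. Equations (A1) and (B3) therefore give $Q(\varphi,\varphi)=\Gamma$.

We compute $\Gamma$ with Rellich's identity [19]. Let $(H_0-E)u=0$ and let $v$ be a constant vector. The field

$$(v\cdot\nabla u)\nabla u-v\left[\tfrac12|\nabla u|^2+(V-E)u^2\right]$$

has divergence $-(v\cdot x)u^2$. For rapidly decaying $u\in H^2(W)$, integration gives

$$\int_W(v\cdot x)u^2=\sum_k\int_k\Big\{(v_{k+1}-v_k)\big[(\partial_\perp u)^2-L(u)\big]+2(\partial_\perp u)\,v_T\cdot\nabla u\Big\}.\tag{B4}$$

Here $T$ denotes projection onto the wall, and $L(u)=\frac12|\nabla_Tu|^2+(V-E)u^2$. We use (B4) twice.

First take $u=\beta_k$ and $v=\nabla s_k$, which is normal to wall $k$. That wall contributes $2(\partial_\perp\beta_k)^2-2L(b)$. Walls $k\pm1$ each contribute $-(\partial_\perp\beta_k)^2$, and the other walls contribute nothing. Summing over $k$ and using (B2) and (B3),

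$$S=\sum_k\int_k\left[\tfrac12g^2b^2-2L(b)-\tfrac12t^2\right]-2g\Gamma.\tag{B5}$$

Next take $u=\alpha_k$ and $v=\nabla U_k$, where $U_k=\frac12\sum_j|x_j-x_k|$ is linear on $W$. The entries of $v$ are $-\frac12$ for $j<k$, $r_k$ for $j=k$, and $\frac12$ for $j>k$. In the sum over $k$, wall $k$ receives terms only from $\alpha_k$ and $\alpha_{k+1}$. Their factors $v_{k+1}-v_k$ are $1-\kappa_k$ and $1+\kappa_k$, respectively.

Since $U_{k+1}-U_k=\kappa_ks_k$, these two terms have the same $v_T$. Their tangential parts add up to $g\,v_T\cdot\nabla(b^2)$. This integrates to zero, because $b$ vanishes on the edges of the wall. Using (B2) and (B3) again,

$$\langle U\rangle=\sum_k\int_k\left[\tfrac12g^2b^2-2L(b)+\tfrac12t^2\right]-g\Gamma.\tag{B6}$$

Subtracting (B5) from (B6) gives the exact identity

$$g\,Q(\varphi,\varphi)=\langle U\rangle-S-\sum_k\int_kt^2,\tag{B7}$$

which implies (7). Together with (A5) and (B1), it yields

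$$\langle zr\rangle\le\frac S2+\left(\frac{\chi\langle U\rangle}{2g}\right)^{1/2}.\tag{B8}$$

## Appendix C. Consequences of the Pauli principle

We will use three elementary facts:

$$\langle H_\uparrow\rangle\le\frac{N^2}2+N,\qquad\Big\langle z\sum_jx_j\Big\rangle=\frac12,\qquad\frac{N^2+1}2\le\Big\langle\sum_jx_j^2\Big\rangle\le\frac{n^2}2.\tag{C1}$$

The first follows from $E<n^2/2$ and $h\ge\frac12$. The second follows from separation of the centre of mass. The third follows from the virial theorem $\langle\sum_j x_j^2\rangle=E-E_{\rm int}/2$, since the interaction energy obeys $0\le E_{\rm int}\le E-(N^2+1)/2$. It also proves the second inequality in (2).

**Mean gaps.** Let $\gamma_j=\int_Wx_j\Phi^2$. Define the vector $\omega_k$ by $\omega_k\cdot x=n^{-1}\sum_{i\le k<j}(x_j-x_i)$. Translation by $\omega_k$ increases $s_k$ by one and fixes the other gaps. Put

$$J_k=\int_W(\omega_k\cdot x)\Phi^2=\sum_{j>k}\gamma_j .$$

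Since $\int_W\omega_k\cdot\nabla\Phi^2=0$, $J_k$ is also the mean of $\sum_{i\le k<j}(x_j-x_i)^{-1}$ in the state $\Phi$. Multiplying the two expressions and using Cauchy–Schwarz gives

$$J_k\ge k(n-k)/\sqrt n.\tag{C2}$$

We claim that, for $u=\beta_k$ and for $u=\Phi$,

$$\int_Ws_ku^2\le3(4J_k)^{-1/3}\int_Wu^2.\tag{C3}$$

Let $\epsilon(\ell)$ be the lowest Dirichlet eigenvalue of $H_0$ on $W+\ell\omega_k$. For a convex potential, the lowest Dirichlet eigenvalue is convex under Minkowski interpolation of convex domains [20]. Thus $\epsilon$ is convex. Translating back to $W$, first-order perturbation theory gives $\epsilon'(0)=J_k$. Hence $\epsilon(\ell)\ge n^2/2+J_k\ell$.

Normalize $u$, and put $f=(s_k-\ell)_+$ with $\ell>0$. The function $fu$ obeys Dirichlet conditions on $W+\ell\omega_k$. Since $H_0u=E'u$ with $E'\le n^2/2$,

$$J_k\ell\int f^2u^2\le\langle fu,(H_0-E')fu\rangle=\tfrac12\int|\nabla f|^2u^2\le1 .$$

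Therefore $\int s_ku^2\le\ell+(J_k\ell)^{-1/2}$. The choice $\ell=(4J_k)^{-1/3}$ proves (C3).

**Bounding $r$ by $z$.** Fix $z$, and let $l=N/2+r$ be the number of majority atoms to its left. Cutting the line at $z$, with Neumann conditions on both sides, can only lower the energy. An oscillator centred at $z$ then has levels $\frac12,\frac52,\dots$ on each side, so

$$\sum_ih(y_i-z)\ge l^2+(N-l)^2-\frac N2=\frac{N^2-N}2+2r^2 .$$

Taking expectations and using (C1),

$$4\langle r^2\rangle\le3N+(N+2)\sigma^2\le(3+\sigma^2)\,n^2/N.\tag{C4}$$

**Bounding $z$ by $r$.** Let $N\ge2$, $R=\sqrt{2N+1}$ and $A=2R/(N-1)$. We show that

$$\sigma\le R,\qquad\sigma^2\le A\langle zr\rangle+B\sigma,\qquad B=A\left(\sqrt{2N}+\tfrac32\right)+(2R)^{-1/3}.\tag{C5}$$

Make the same cut in the unshifted operator $h$. List the levels of both halves together as $e_0\le e_1\le\cdots$. The cut enlarges the form domain by one dimension, so $j-\frac12\le e_j\le j+\frac12$.

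Let $Z$ be the number of zeros of the $N$th Hermite polynomial to the left of $z$. We may assume that $z$ is not a zero. By Sturm's oscillation theorem, the left and right Dirichlet problems have $Z$ and $N-Z$ levels below $N+\frac12$. Each Neumann problem has at most one more.

With $l$ atoms on the left, at least $\mu=(|l-Z|-1)_+$ atoms must therefore occupy levels of energy at least $N+\frac12$. These levels have index $j\ge N$, so the occupied indices sum to at least $N(N-1)/2+\mu^2$. Thus $H_\uparrow\ge N^2/2-N+\mu^2$, and (C1) gives

$$\langle\mu^2\rangle\le2N.$$

The Hermite zeros $\zeta_1<\dots<\zeta_N$ are symmetric and lie in $(-R,R)$. Their spacing increases away from the origin [21]. Hence $\zeta_j\le A\,(j-\frac{N+1}2)$ for $j\ge\frac{N+1}2$. For $z>0$ this gives $\min(z,R)\le A(Z-\frac N2+\frac12)$, also when $Z=N$. Using $|Z-l|\le\mu+1$ and reflection symmetry,

$$|z|\le A\left(r\operatorname{sgn}z+\mu+\tfrac32\right)+f,\qquad f=(|z|-R)_+ .\tag{C6}$$

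Finally, $H_\uparrow\ge N^2/2$ implies $H-E\ge(z^2-R^2)/2$. Applied to $\psi$, this gives $\sigma\le R$. Applied to $f\psi$, it gives $2R\langle f^3\rangle\le\langle f'^2\rangle\le1$, so $\langle f^2\rangle^{1/2}\le(2R)^{-1/3}$. Multiplying (C6) by $|z|$ and using Cauchy–Schwarz proves (C5).

## Appendix D. Uniform bounds

Put $\xi_k=2\kappa_k/n$, so that (C2) reads $4J_k\ge n^{3/2}(1-\xi_k^2)$. We have $(1-\xi_k^2)^{-1/3}\le K$, and therefore also

$$(1-\xi_k^2)^{-1/3}=(1-\xi_k^2)^{2/3}+\xi_k^2(1-\xi_k^2)^{-1/3}\le1+K\xi_k^2 .$$

Equations (C3), (A3) and (C4) now give

$$S\le\frac3{2\sqrt n}\min\left\{K,\ 1+\frac KN(3+\sigma^2)\right\}.\tag{D1}$$

By (C1) and $\sigma^2\le R^2<2n$, we have $\sum_i\langle(y_i-z)^2\rangle\le n^2/2+n\sigma^2\le5n^2/2$. Hence

$$\langle U\rangle\le0.8\,n^{3/2}.\tag{D2}$$

**Proof of Result 1.** Suppose $\sigma>7$. Then $N\ge25$, because $\sigma\le R$. Also $\chi\ge4\sigma^4>9604$, so $\chi/g=S\chi/(\chi-1)<1.002\,S$.

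The quantities $K/N$, $A\sqrt n$ and $B$ decrease with $N$. Their values at $N=25$ give

$$K/N<0.076,\qquad A\sqrt n<3.04,\qquad B<5.52 .$$

Since $\sigma^2>49$, equation (D1) gives $S<0.152\,\sigma^2/\sqrt n$. With $\sigma^2<2n$ and $n\ge26$, this implies $S/2<0.022\,\sigma\sqrt n$. Then (B8) and (D2) give

$$\langle zr\rangle<\left(0.022+\sqrt{0.501\times0.152\times0.8}\right)\sigma\sqrt n<0.27\,\sigma\sqrt n .$$

Substitution in (C5) yields $\sigma<3.04\times0.27+5.52<6.4$, a contradiction.

**Proof of (6).** For $N\le100$ we have $K<3$. For $N\ge100$, Result 1 gives $1+K(3+\sigma^2)/N\le1+52\times0.03<3$. The upper bound follows from (D1).

For the lower bound, consider $h(y)-\tau\delta(y-a)$ with $\tau>0$. Its lowest level is at least $-\tau^2/2$. By interlacing, its $j$th excited level is at least $j-\frac12$. Thus, for every $s$,

$$H_\uparrow-\tau\sum_i\delta(y_i-z-s)\ge\tfrac12(N-1)^2-\tfrac12\tau^2 .$$

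Taking $\tau=2\sqrt N$ and using (C1) gives $\langle\sum_i\delta(y_i-z-s)\rangle\le2\sqrt N$. Since $\beta_k\le\alpha_k$, the density $\sum_k\int_W\delta(s_k-s)\beta_k^2$ on $s>0$ obeys the same bound. Its total mass is at least $1/4$ by (A3). Its first moment $S$ is therefore at least $(1/4)^2/(4\sqrt N)=1/(64\sqrt N)$.

## Appendix E. Fermionization limit

Now let $n=N_\uparrow+N_\downarrow$. We use the following result of [8, 9]. As $g\to\infty$, the ground state on $W$ tends to $\Phi$ times the eigenvector with the largest eigenvalue $\lambda$, at the given populations, of

$$\mathcal T=\sum_{k=1}^{n-1}J_k(1-P_k).$$

Here $P_k$ exchanges spins $k$ and $k+1$, and the coupling is $\int_k(\partial_\perp\Phi)^2$. Rellich's identity (B4), with $u=\Phi$ and $v=\omega_k$, shows that this coupling equals the $J_k$ of Appendix C.

We have $J_0=J_n=0$ and $J_k-J_{k-1}=-\gamma_k$. Thus $J_k$ is symmetric and decreases away from the middle. In addition,

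$$d_k:=\gamma_{k+1}-\gamma_k\le3(4J_k)^{-1/3},\qquad\int_W(x_k-\gamma_k)^2\Phi^2\le\tfrac12.\tag{E1}$$

The first inequality is (C3). The second follows from the unit gap above $\Phi$, applied to $(x_k-\gamma_k)\Phi$.

**Proof of Result 3(a).** After alternating signs are removed, $\mathcal T$ has the quadratic form $\sum_kJ_k(a_k+a_{k+1})^2$. Its normalized top eigenvector $a$ is positive and symmetric. With $b_k=J_k(a_k+a_{k+1})/\lambda$, the eigenvalue equation becomes $a_k=b_k+b_{k-1}$. Hence

$$b_{k+1}-2b_k+b_{k-1}=(\lambda/J_k-4)\,b_k,\qquad b_0=b_n=0 .$$

The positive sequence $b$ cannot be convex throughout. Moving right from the middle, it is therefore first strictly concave and then, possibly, convex. Its increments $b_{k+1}-b_k$ for $k\ge n/2$ are negative on the concave part by symmetry. On the convex part they are at most $b_n-b_{n-1}<0$. Thus $a_{k+1}-a_k=b_{k+1}-b_{k-1}<0$ for $k>n/2$, which proves the monotonicity.

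For the width, put $\hat\eta_k=(b_k-b_{k-1})/2$. Substitution gives $[(\lambda-\mathcal T)\hat\eta]_k=-\gamma_ka_k$. Let $G=\sum_k\gamma_k^2a_k^2$. Cauchy–Schwarz for the form $\lambda-\mathcal T$, applied to $\hat\eta$ and $(\gamma_ka_k)$, gives

$$G^2\le\Big(\tfrac12\sum_kd_kb_k^2\Big)\Big(\sum_kJ_kd_k^2\,a_ka_{k+1}\Big).$$

The weights $\lambda b_k^2/J_k=b_k(a_k+a_{k+1})$ sum to one. Denote their averages by a bar. Then

$$\overline J=\lambda\sum_kb_k^2\le\frac\lambda2,\qquad\overline{J^{-1}}=\frac1\lambda\sum_k(a_k+a_{k+1})^2\le\frac4\lambda .$$

Using $a_ka_{k+1}\le(\lambda b_k/2J_k)^2$, then (E1) and Jensen's inequality,

$$G^2\le\tfrac18\,\overline{Jd}\ \overline{d^2}\le\tfrac{27}{32}\left(\overline J\ \overline{J^{-1}}\right)^{2/3}\le\tfrac{27}{32}\,2^{2/3}<\left(\tfrac76\right)^2 .$$

By (E1), $\sigma^2\le G+\frac12<\frac53$.

**Proof of Result 3(b).** Write $M=N_\downarrow$, and let $C$ denote absolute constants. Since $\langle\sum_jx_j^2\rangle=n^2/2$, the claim is immediate for $M>n/16$. Assume $M\le n/16$.

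Summing (E1) with the help of (C2) gives $|\gamma_k|\le C\sqrt n$. Therefore $J_*=\max_kJ_k$ satisfies $n^{3/2}/C\le J_*\le Cn^{3/2}$. Put $D_k=J_*-\frac12(J_{k-1}+J_k)\ge0$. We first show that

$$\gamma_k^2\le C\left(1+D_k/\sqrt n\right).\tag{E2}$$

By symmetry, take $k$ to the right of the middle. If $J_{k-1}\ge J_*/2$, all $d_j$ between the middle and site $k$ are at most $C/\sqrt n$. Summing $\gamma_{j+1}^2-\gamma_j^2=2d_j(D_{j+1}-D_j)\ge0$ outward from the middle then proves (E2). If $J_{k-1}<J_*/2$, then $D_k>J_*/2$, and (E2) follows from $\gamma_k^2\le Cn$.

Let $\nu_k$ be the spin-down occupation of site $k$. Since $1-P_k\le2(\nu_k+\nu_{k+1})$,

$$\lambda\le4MJ_*-4\sum_kD_k\langle\nu_k\rangle.\tag{E3}$$

For a lower bound, let $m=\lfloor\sqrt{n/M}\rfloor$. Place $M$ consecutive blocks of $m$ bonds in the middle of the chain. In each block put one down spin, with amplitude $(-1)^j\sqrt{2/m}\,\sin(\pi j/m)$ on its sites $j=0,\dots,m$. The shared end sites then carry up spins. The sum of $\langle1-P_k\rangle$ over one block is $4\cos^2(\pi/2m)\ge4-\pi^2/m^2$.

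All these bonds satisfy $|k-n/2|\le\sqrt{nM}\le n/4$. In that range $d_k\le C/\sqrt n$, so $J_*-J_k\le CM\sqrt n$. The trial state therefore gives

$$\lambda\ge4MJ_*-CM^2\sqrt n .$$

Comparison with (E3) shows that $\sum_kD_k\langle\nu_k\rangle\le CM^2\sqrt n$. By (E1) and (E2), the sum of $\langle x^2\rangle$ over the minority atoms is at most $\sum_k\langle\nu_k\rangle(\gamma_k^2+\frac12)\le CM^2$. Dividing by $M$ completes the proof.
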